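\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
\title[Factors of sofic shifts and of reducible subshifts]
{On factors of sofic shifts and of reducible subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factor problem asks when one subshift can be mapped onto another by a continuous
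shift-commuting map. Boyle solved it for irreducible subshifts of finite type of unequal
entropy and asked for a solution for sofic shifts.
We characterise, by a decidable condition, the sofic factors of lower entropy of an
irreducible sofic shift. The characterisation extends to reducible sources, including all
subshifts of finite type whose components have larger entropy than the target, and the
target may be any sofic shift.
We also give necessary and sufficient conditions for an arbitrary subshift of finite type
to factor onto another, with no assumption on entropy. They reduce the factor problem for
subshifts of finite type to the case of two irreducible subshifts of the same positive entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-empty finite set is the image of another one exactly when it has no more elements.
For subshifts, size is measured by entropy, and periodic points give a second obstruction.
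Boyle~\cite{boyle-lower} proved that, for irreducible subshifts of finite type $X$ and $Y$
with $h(X)>h(Y)$, there is no further obstruction: $Y$ is a factor of $X$ if and only if the
period of each periodic point of $X$ is divisible by the period of some periodic point of $Y$.
He also showed that this condition is not sufficient for sofic shifts, and the factor problem
for sofic shifts appears in his list of open problems~\cite{boyle-open}.
Thomsen~\cite{thomsen} studied it by means of his structure theory of sofic shifts, and
Krieger~\cite{krieger-images} gave a necessary and sufficient condition in the case of two
mixing sofic shifts of unequal entropy.

Here we give a criterion for the existence of a lower entropy factor which can be checked by an
algorithm, and which requires neither mixing nor irreducibility. For subshifts of finite
type we remove the assumption on entropy as well, and show that the general factor problem is
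no harder than the irreducible one.

Let us fix the terminology needed for the statements.
All subshifts are non-empty, two-sided, and over finite alphabets.
A \emph{code} is a continuous shift-commuting map between subshifts, and $Y$ is a \emph{factor}
of $X$ if there is a code from $X$ onto $Y$.
A sofic shift is the set of labels of the bi-infinite paths in a finite labelled graph, called a
\emph{presentation} of it. A word is \emph{synchronizing} for a presentation if all paths with that
label have the same terminal vertex.
We call a presentation \emph{recurrently synchronizing} if it is right-resolving and each of its
irreducible components contains a cycle whose label is synchronizing for the whole presentation
(compare~\cite{jonoska}). Every irreducible sofic shift has such a presentation, and so does every
subshift of finite type, irreducible or not.

Each code between sofic shifts can be lifted to a code between the path spaces of two finite graphs.
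To a lifted code we attach a finite weighted automaton, its \emph{defect automaton}.
This automaton is \emph{limited} if every word of the target can be read in it at bounded cost
(the definitions are in Section~\ref{sec:classes}). Our first result is the following.

\begin{theorem}\label{t:sofic}
Let $X$ be a sofic shift with a recurrently synchronizing presentation $G$, and let $Y$ be a sofic
shift. Suppose that every irreducible component of $G$ has entropy larger than $h(Y)$.
There is an integer $r_0$, computable from $G$ and a presentation of $Y$, for which the following
conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item $Y$ is a factor of $X$;
\item some lifted code from $X$ to $Y$ has a limited defect automaton;
\item some lifted code from $X$ to $Y$ of radius $r_0$ has a limited defect automaton.
\end{enumerate}
Moreover, there is an algorithm which decides whether these conditions hold.
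\end{theorem}

In the irreducible case the criterion takes a simple form.

\begin{corollary}\label{c:irreducible}
Let $X$ and $Y$ be irreducible sofic shifts with $h(X)>h(Y)$. Then $Y$ is a factor of $X$ if and only
if an intrinsically synchronizing word of $Y$ appears in the image of some code from $X$ to $Y$.
It is decidable whether this is the case.
\end{corollary}

Our second result concerns subshifts of finite type, which we may take to be edge shifts.
The cyclic classes of the irreducible components of a graph form a finite poset.
A \emph{covering scheme} consists of a map between two such posets and of a map between two finite
sets of transitions. It is subject to finitely many conditions, each of which is either
combinatorial or concerns a single pair of irreducible components (Definition~\ref{d:scheme}).

\begin{theorem}\label{t:sft}
Let $X$ and $Y$ be the edge shifts of finite graphs $G$ and $H$.
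Then the following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item $Y$ is a factor of $X$;
\item there is a covering scheme from $G$ to $H$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:sft}
There is an algorithm which, given subshifts of finite type $X$ and $Y$, decides whether $Y$ is a factor
of $X$, provided that it is told the answer for each pair formed by an irreducible component of $X$
and an irreducible component of $Y$ of the same positive entropy.
In particular, the factor problem is decidable when there is no such pair.
\end{corollary}

Thus it only matters \emph{whether} one component factors onto another, and not which factor
codes exist between them. This is in contrast with the conjugacy problem, where the automorphisms
of the components play an essential role~\cite{kim-roush}.
We do not treat irreducible subshifts of equal positive entropy.

For mixing shifts, Corollary~\ref{c:irreducible} addresses the same situation
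as~\cite{krieger-images}. To the best of our knowledge, the reducible case of
Theorem~\ref{t:sofic} and Theorem~\ref{t:sft} are new.
The proofs use several known techniques. Markers are due to Krieger~\cite{krieger-sub}, and their use
in the construction of factor codes to Boyle~\cite{boyle-lower}.
Salo and T\"orm\"a~\cite{salo-torma} combined markers with pumping to decide whether a code between
sofic shifts has a section. Their theorem implies that the existence of a not necessarily surjective
code is decidable, and Section~\ref{sec:radius} is a variant of their method which keeps track of lifts.
The map induced by a code on the poset of components, and codes which shift different components by
different amounts, are used by Ceccherini-Silberstein, Coornaert and Salo~\cite{ccs} for
endomorphisms. We use both in the proof of Theorem~\ref{t:sft}.

Here is the plan of the paper. Section~\ref{sec:prelim} contains notation and the results that we quote.
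Section~\ref{sec:classes} introduces the poset of cyclic classes, lifted codes, defect automata and
covering schemes. In Section~\ref{sec:radius} we reduce the radius of a lifted code to a computable
size without changing its defect automaton. Sections~\ref{sec:fill} and~\ref{sec:squeeze} contain the
two constructions of factor codes. The results stated above are proved in Section~\ref{sec:proofs}.
We end with examples and two questions.

\section{Preliminaries}\label{sec:prelim}

The facts of symbolic dynamics stated here without proof can be found in~\cite{lind-marcus}.

\subsection{Words, subshifts and codes}
We write $\sigma$ for the shift map, $\sigma(x)_i=x_{i+1}$, and we refer to elements of $\Z$ as
\emph{times}. The language of a subshift $X$ is denoted by $L(X)$, and its words of length $n$ by
$L_n(X)$. The entropy of $X$ is $h(X)=\lim_n\frac1n\log|L_n(X)|$.
A code $\phi$ has \emph{radius} $r$ if $\phi(x)_0$ depends only on $x_{[-r,r]}$.
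Every code has a radius, and any larger integer is again a radius.

A word $m\in L(Y)$ is \emph{intrinsically synchronizing} if $um,mv\in L(Y)$ implies $umv\in L(Y)$.
Every irreducible sofic shift has such a word.

A word has \emph{period} $t$ if any two of its letters at distance $t$ are equal.
If two intervals of a sequence have period $t$ and share at least $t$ positions, then their union has
period $t$. By the theorem of Fine and Wilf~\cite{fine-wilf}, a word of length at least $t+t'$ with
periods $t$ and $t'$ has period $\gcd(t,t')$.

\subsection{Graphs and presentations}
Graphs are finite and directed, and multiple edges are allowed. The vertex set and the edge set of $G$
are $V(G)$ and $E(G)$. The \emph{edge shift} $\Sigma_G$ is the set of bi-infinite paths.
If a finite or infinite path $\pi$ is indexed by an interval of times, then $\pi_i$ is its edge at
time $i$, and this edge goes from the vertex $\pi(i)$ to the vertex $\pi(i+1)$.
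A \emph{cycle} is a closed path $\gamma$ of positive length, and $\gamma^\infty$ is the periodic path
formed by copies of $\gamma$, one of which starts at time $0$.

An \emph{irreducible component}, or simply a \emph{component}, is a strongly connected component $C$
containing an edge. We put $h(C)=h(\Sigma_C)$, and we call $C$ \emph{finite} if $\Sigma_C$ is finite,
that is, if $C$ is a simple cycle. A vertex is \emph{recurrent} if it lies in a component.
An edge is \emph{transient} if it lies in no component. A path uses each transient edge at most once,
and a path without transient edges stays in one component.
The number of cycles of length $n$ at a vertex of $C$ has exponential growth rate $h(C)$ as $n$ runs over
the multiples of the period of $C$. If $C$ is infinite, the number of paths of length $n$ in $C$ which
start, or end, at a given vertex tends to infinity.

The labelling of a labelled graph is always denoted by $\lambda$. In a presentation $G$ of
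$X=\lambda(\Sigma_G)$, we assume that every vertex lies on a bi-infinite path.
A presentation is \emph{right-resolving} if distinct edges leaving the same vertex have distinct labels.
The Fischer cover of an irreducible sofic shift is recurrently synchronizing.
So is the presentation of a $k$-step subshift of finite type $X$ with vertices $L_k(X)$ and edges
$L_{k+1}(X)$, each edge being labelled by its last letter. Both presentations can be computed.

\subsection{Markers}
We use Krieger's marker lemma~\cite{krieger-sub} in the following form (cf.~\cite{boyle-lower}).

\begin{lemma}\label{l:marker}
Let $A$ be an alphabet and let $k>N>1$. One can compute an integer $r_1$ and a shift-commuting rule of
radius $r_1$ which marks certain times of each $x\in A^\Z$, in such a way that:
\begin{enumerate}[\rm (i)]
\item distinct marked times are at distance at least $N$;
\item if no time at distance less than $N$ from $i$ is marked, then $x_{[i-k,i+k]}$ has a period smaller than $N$.
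\end{enumerate}
\end{lemma}

\begin{proof}
List the words of length $2k+1$ with no period smaller than $N$. Treat them in turn, marking the centre of
each occurrence of the current word unless a time at distance less than $N$ was marked at an earlier stage.
Two occurrences of the same word are at distance at least $N$, which gives (i), and (ii) is clear.
Each stage increases the radius by less than $N$.
\end{proof}

\subsection{Distance automata}
A \emph{distance automaton} is a finite nondeterministic automaton whose transitions have weights in
$\{0,1\}$. The weight of a path is the sum of the weights of its transitions.
The automaton is \emph{limited} if there is an integer $M$ such that every accepted word has an accepting
path of weight at most $M$.

\begin{theorem}[Hashiguchi~\cite{hashiguchi}]\label{t:hashiguchi}
It is decidable whether a distance automaton is limited.
\end{theorem}

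\section{The poset of cyclic classes}\label{sec:classes}

We shall always work with two graphs at a time. The letter $p$ denotes the least common multiple of the
periods of all their components.

\subsection{Classes and phases}
The vertices of a component $C$ are partitioned into \emph{cyclic classes}, whose number is the period of $C$.
The edges of $C$ lead from a class $c$ to the next class, which we denote by $c+1$.
This defines $c+i$ for all $i\in\Z$, and $c+p=c$. We set
\[
\Sigma_c=\{\pi\in\Sigma_C:\pi(0)\in c\}.
\]
The map $\sigma^p$ is topologically mixing on $\Sigma_c$.

A path $\pi$ has \emph{phase} $c$ at time $i$ if $\pi(i)\in c+i$. The phase is defined whenever $\pi(i)$
is recurrent, and it stays constant while $\pi$ remains in a component.
We write $c\preceq c'$ if some path has phase $c$ at a time $i$ and phase $c'$ at a time $j\geq i$.
We write $c\prec c'$ if in addition $c\neq c'$.

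\begin{lemma}\label{l:connect}
For every graph, the following hold:
\begin{enumerate}[\rm (i)]
\item there is an integer $n_0\geq1$ such that, if $c\preceq c'$, $v\in c+i$, $v'\in c'+j$ and $j-i\geq n_0$,
then there is a path of length $j-i$ from $v$ to $v'$;
\item the relation $\preceq$ is a partial order, invariant under $c\mapsto c+1$, and distinct comparable
classes lie in distinct components.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c=c'$, assertion (i) is the basic property of cyclic classes. Let $n_1$ be a constant for this case.
For $c\prec c'$, fix a finite path witnessing the relation. Translating it by a multiple of $p$ does not
change its phases, so we can make it start in $[i+n_1,i+n_1+p)$. If $j-i$ is large, the first case allows us
to join $v$ to its initial vertex and its terminal vertex to $v'$.

Transitivity follows from (i), and invariance follows by translating paths by one step.
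A path between two vertices of a component stays in that component, and so has constant phase.
This gives the last assertion, and also antisymmetry.
\end{proof}

We take $n_0$ large enough for both graphs under consideration.

\subsection{Action of codes on classes}

\begin{lemma}\label{l:class-map}
Let $G$ and $H$ be graphs, let $Z\subset\Sigma_G$ be a subshift containing $\Sigma_C$ for every component
$C$ of $G$, and let $\Phi\colon Z\to\Sigma_H$ be a code of radius $r$. Then:
\begin{enumerate}[\rm (i)]
\item for each class $c$ of $G$ there is a unique class $\rho(c)$ of $H$ with
$\Phi(\Sigma_c)\subset\Sigma_{\rho(c)}$, and $\rho(c+1)=\rho(c)+1$;
\item if $\pi\in Z$ has no transient edge in $[i-r,i+r]$ and has phase $c$ at time $i$, then $\Phi(\pi)$ has
phase $\rho(c)$ at time $i$;
\item if $Z=\Sigma_G$, then $\rho$ is order-preserving.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\sigma^p$ is mixing on $\Phi(\Sigma_c)$, so no path in this set has a transient edge.
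The set is therefore covered by the finitely many disjoint closed $\sigma^p$-invariant sets $\Sigma_d$, and by
mixing it lies in one of them. Since $\sigma(\Sigma_c)=\Sigma_{c+1}$, we obtain (i).
In (ii), the path $\pi$ agrees on $[i-r,i+r]$ with an element of $\Sigma_c$.
For (iii), extend a path witnessing $c\preceq c'$ to the left inside the component of $c$ and to the right inside
that of $c'$, and apply (ii) at two distant times.
\end{proof}

We call $\rho$ the \emph{class map} of $\Phi$.

\subsection{Lifted codes and defect automata}\label{sub:lifts}
Let $Y\subset B^\Z$ be a sofic shift. Let $Q$ be the finite set of its follower sets
$\{v:uv\in L(Y)\}$, where $u\in L(Y)$, and let $q_0=L(Y)$ be the follower set of the empty word.
For $q\in Q$ and $w\in q$, put $q\cdot w=\{v:wv\in q\}\in Q$. If $w\notin q$, then $q\cdot w$ is undefined.

Let $U$ be the labelled graph whose vertices are the non-empty subsets of $Q$, with one edge labelled $b$ from
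$P$ to $P'$ whenever $q\cdot b$ is defined and belongs to $P'$ for every $q\in P$.
It is a version of the universal automaton of $L(Y)$ (see~\cite{lombardy-sakarovitch}).
A non-empty word $w$ labels a path from $P$ to $P'$ if and only if $q\cdot w$ is defined and belongs to $P'$
for every $q\in P$. Hence the labels of finite paths in $U$ are exactly the words of $L(Y)$, and
$\lambda(\Sigma_U)=Y$.

Let $G$ be a presentation of a sofic shift $X$. A \emph{lifted code} from $X$ to $Y$ is a pair of codes
\[
\phi\colon X\to Y,\qquad \Phi\colon\Sigma_G\to\Sigma_U\qquad\text{with}\qquad\lambda\circ\Phi=\phi\circ\lambda.
\]
It has radius $r$ if both codes do, and its class map is that of $\Phi$.

\begin{proposition}\label{p:lift}
Every code $\phi\colon X\to Y$ is part of a lifted code.
\end{proposition}

\begin{proof}
Let $r\geq1$ be a radius of $\phi$. For $\pi\in\Sigma_G$, put
\[
P(\pi)=\bigl\{q_0\cdot\phi(\lambda\pi')_{[-k,0)} : k\geq0,\ \pi'\in\Sigma_G,\ \pi'_{[-r,r)}=\pi_{[-r,r)}\bigr\}
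\]
and $b=\phi(\lambda\pi)_0$. In this formula we may require $\pi'$ to agree with $\pi$ on all of $[-r,\infty)$,
because the word $\phi(\lambda\pi')_{[-k,0)}$ does not depend on the edges at times $\geq r$.
Then $\phi(\lambda\pi')_0=b$, and $\sigma\pi'$ agrees with $\sigma\pi$ on $[-r,r)$.
It follows that $U$ has an edge labelled $b$ from $P(\pi)$ to $P(\sigma\pi)$.
This edge depends only on $\pi_{[-r,r]}$, and we take it as $\Phi(\pi)_0$.
\end{proof}

\begin{definition}
The \emph{defect automaton} $\cA_\rho$ of a lifted code with class map $\rho$ is the following distance
automaton. Its states are the pairs $(P,c)$, where $P$ is a vertex of $U$ and $c$ is a class of $G$.
All states are initial and final. There is a transition labelled $b$ from $(P,c)$ to $(P',c')$ when $U$ has an edge
labelled $b$ from $P$ to $P'$ and $c+1\preceq c'$. Its weight is $0$ if $P\in\rho(c)$, and $1$ otherwise.
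\end{definition}

This automaton depends only on $G$, $Y$ and $\rho$, and the language that it accepts is $L(Y)$.

\begin{proposition}\label{p:limited}
If $(\phi,\Phi)$ is a lifted code and $\phi$ is surjective, then its defect automaton is limited.
\end{proposition}

\begin{proof}
Let $r$ be a radius of $\Phi$. Given $y\in Y$, choose $\pi\in\Sigma_G$ with $\lambda\Phi(\pi)=y$.
Let $e_i$ be the phase of $\pi$ at the last time $\leq i$ at which its vertex is recurrent.
Then $e_i\preceq e_{i+1}$, so the states $(\Phi(\pi)(i),e_i+i)$ form a path of $\cA_\rho$ labelled $y$.
By Lemma~\ref{l:class-map}(ii), its transition at time $i$ has weight $0$ unless $\pi$ has a transient edge in
$[i-r,i+r]$. Its total weight is thus at most $(2r+1)|E(G)|$.
\end{proof}

\subsection{Covering schemes}\label{sub:schemes}
A \emph{bridge} is a non-empty path of transient edges whose two end vertices are recurrent and whose other
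vertices are not. A graph has finitely many bridges.
A \emph{crossing} is a pair $(w,i)$, where $w$ is a bridge and $i\in\Z/p\Z$.
It goes \emph{from $c$ to $c'$} if $w$, when placed so as to start at time $i$, starts with phase $c$ and ends
with phase $c'$. In that case $c\prec c'$. An \emph{itinerary} is a sequence
\[
c_0,\varepsilon_1,c_1,\dots,\varepsilon_k,c_k\qquad(k\geq0)
\]
in which $\varepsilon_j$ is a crossing from $c_{j-1}$ to $c_j$. There are finitely many itineraries.
The successive phases and bridges of a bi-infinite path form its itinerary.

A pair of classes $c\prec c'$ is \emph{tight} if both lie in finite components and no class lies strictly between them.
A crossing is tight if it joins a tight pair. The pair $(c,c')$ is tight if and only if $(c+1,c'+1)$ is, so tightness
of $(w,i)$ depends only on the bridge $w$.

\begin{definition}\label{d:scheme}
A \emph{scheme} from $G$ to $H$ is a pair $(\rho,\beta)$ such that:
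\begin{itemize}
\item $\rho$ is an order-preserving map from the classes of $G$ to the classes of $H$, with $\rho(c+1)=\rho(c)+1$;
\item $\beta$ is a partial map from the tight crossings of $G$ to the crossings of $H$, which sends crossings from $c$ to
$c'$ to crossings from $\rho(c)$ to $\rho(c')$, and for which $\beta(u,i)=(w,j)$ implies $\beta(u,i+1)=(w,j+1)$.
\end{itemize}
The map $\rho$ sends the classes of a component $C$ onto those of a component $\rho(C)$ of $H$.
We say that $C$ and its classes are \emph{full} if $\Sigma_{\rho(C)}$ is a factor of $\Sigma_C$.
The scheme is \emph{covering} if:
\begin{enumerate}[\rm (S1)]
\item for each component $C$ of $G$ there is a code from $\Sigma_C$ to $\Sigma_{\rho(C)}$;
\item for each itinerary $d_0,\varepsilon_1,\dots,\varepsilon_k,d_k$ of $H$ there are full classes
$c_0\prec\dots\prec c_k$ with $\rho(c_j)=d_j$ such that, whenever $(c_{j-1},c_j)$ is tight, $\varepsilon_j$ is the image
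under $\beta$ of a crossing from $c_{j-1}$ to $c_j$.
\end{enumerate}
\end{definition}

\section{Markers and reduction of the radius}\label{sec:radius}

In this section we show that every class map is realised by a lifted code of computable radius.
We cut a configuration at places where a cycle can be repeated, repeat these cycles until the given code sees nothing
else near the cuts, apply the code, and shorten its output.

\begin{proposition}\label{p:radius}
Let $G$ be a right-resolving presentation of $X\subset A^\Z$ and let $Y\subset B^\Z$ be a sofic shift.
One can compute an integer $r_0$ such that, for every lifted code $(\phi,\Phi)$ from $X$ to $Y$, there is a lifted code
$(\psi,\Psi)$ of radius $r_0$ with the same class map.
\end{proposition}

\begin{proof}
{\bf Step 1.} We choose the constants. Put $v=|V(G)|$.
Each $u\in A^*$ defines a partial map $\theta(u)$ of $V(G)$, by following the path labelled $u$.
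For $w\in B^*$, let $\eta(w)$ be the set of pairs of vertices of $U$ joined by a path labelled $w$.
The set of relations $\eta(B^{n+1})$ is determined by $\eta(B^n)$, so these sets form an eventually periodic sequence.
We can therefore compute an integer $\ell\geq(v+1)^v$ such that
\begin{equation}\label{e:lengths}
\eta(B^{n+\ell})=\eta(B^n)\qquad\text{for all }n\geq \ell.
\end{equation}
Put $N=2\ell$, $L=N!\,v!$ and $k=2L$. Apply Lemma~\ref{l:marker} with these values of $N$ and $k$, and set
$r_0=r_1+k+12\ell$.

\step{2} Let $x\in X$. We define a set of times, the \emph{cuts} of $x$, and for each cut $i$ a length $l_i\in[1,L]$,
such that $\pi_{[i,i+l_i)}$ is a cycle for \emph{every} $\pi\in\Sigma_G$ labelled $x$.

Call $i$ \emph{periodic} if $x_{[i-k,i+k]}$ has a period $t<N$. In this case the vertices $\pi(i+jt)$, for
$-v\leq j\leq L/t$, form an orbit segment of $\theta(x_{[i,i+t)})$. So $\pi(i)$ is a periodic point of this partial map.
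Its least period is at most $v$ and hence divides $L/t$. Thus $\pi(i+L)=\pi(i)$, and also $\pi_{i+L}=\pi_i$ because
$x_{i+L}=x_i$. We make every periodic time a cut, with $l_i=L$.

Now let $m$ be a marked time at distance at least $2\ell$ from all periodic times.
There are at most $\ell$ partial maps of $V(G)$, so there are $m\leq i<i'\leq m+\ell$ with
$\theta(x_{[m,i)})=\theta(x_{[m,i')})$. Take the lexicographically first such pair.
Then $\pi(i)=\pi(i')$, and we make $i$ a cut with $l_i=i'-i$. There are no other cuts.

Suppose that $i<j<i+\ell$ are both periodic. By the theorem of Fine and Wilf, applied to the overlap of their windows,
$x_{[i-k,j+k]}$ has a period smaller than $N$. So all times between $i$ and $j$ are periodic.
A cut coming from a marked time is at distance more than $\ell$ from every other cut.
Finally, by Lemma~\ref{l:marker}(ii), every time is within $4\ell$ of a cut.
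Consequently, if $i<j$ are consecutive cuts, then either $j=i+1$ and both are periodic, or $\ell\leq j-i\leq8\ell$.

\step{3} Let $\pi\in\Sigma_G$ be labelled $x$. For each cut $i$, put
\[
\gamma_i=\pi_{[i,i+l_i)},\qquad P_i=\Phi(\gamma_i^\infty)(0).
\]
For consecutive cuts $i<j$, we define $\Psi(\pi)_{[i,j)}$ as a path from $P_i$ to $P_j$ whose label depends only on $x$.
This label will be $\psi(x)_{[i,j)}$.

If $j=i+1$, then $\gamma_j^\infty=\sigma(\gamma_i^\infty)$. We take the edge $\Phi(\gamma_i^\infty)_0$. It goes from $P_i$
to $P_j$, and its label is $\phi(\lambda\gamma_i^\infty)_0$.

If $j-i\geq \ell$, consider the path
\[
\pi'=\cdots\gamma_i\gamma_i\,\pi_{[i,j)}\,\gamma_j\gamma_j\cdots,
\]
in which $\pi_{[i,j)}$ keeps its position. The label of $\pi'$ depends only on $x$.
Fix a multiple $K$ of $\ell$ which exceeds a radius of $\Phi$.
The restriction of $\Phi(\pi')$ to $[i-Kl_i,j+Kl_j)$ goes from $P_i$ to $P_j$.
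Its label $w$ is the corresponding restriction of $\phi(\lambda\pi')$, and $|w|\equiv j-i$ modulo $\ell$.
By~\eqref{e:lengths}, there is a word $w'$ of length $j-i$ with $\eta(w')=\eta(w)$.
We take the lexicographically first such word, and then the lexicographically first path from $P_i$ to $P_j$ with this label.

\step{4} These pieces form a bi-infinite path $\Psi(\pi)$ labelled $\psi(x)$. In particular $\psi(x)\in Y$.
The construction commutes with the shift. Whether a time $i$ is a cut, and if so the word $x_{[i,i+l_i)}$, is determined by
the letters of $x$ within distance $r_1+k+3\ell$ of $i$. The piece on $[i,j)$ is determined by $\gamma_i$, $\pi_{[i,j)}$ and
$\gamma_j$, and its label by their labels. Hence $(\psi,\Psi)$ has radius $r_0$.

Let $\rho$ be the class map of $\Phi$, let $\pi\in\Sigma_c$, and let $i$ be a cut. Then $\gamma_i^\infty\in\Sigma_{c+i}$, so
$\Psi(\pi)(i)=P_i\in\rho(c)+i$. Thus the class map of $\Psi$ also sends $c$ to $\rho(c)$.
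\end{proof}

\section{Construction of a factor code from a limited automaton}\label{sec:fill}

Let $X\subset A^\Z$, $G$ and $Y$ satisfy the hypotheses of Theorem~\ref{t:sofic}.
Let $(\phi,\Phi)$ be a lifted code of radius $r$ and class map $\rho$, and suppose that every word of $L(Y)$ labels a path of
weight at most $M$ in $\cA_\rho$. We shall modify $\phi$ on certain long blocks so as to obtain a surjective code
$\chi\colon X\to Y$.

\step{1} We attach to each class a word which can be recognised in a configuration.
For each class $c$ of $G$, choose a vertex $v_c\in c$ and a cycle $\gamma_c$ at $v_c$ with synchronizing label $z_c$.
Any cycle at $v_c$ which contains a synchronizing cycle will do, as $G$ is right-resolving.
Taking powers, we may assume that all the $\gamma_c$ have the same length $\ell$, and that $p$ divides $\ell$. Put
\[
P_c=\Phi(\gamma_c^\infty)(0)\in\rho(c).
\]
For a multiple $g$ of $\ell$, let $\cD_c$ be the set of words which label a cycle of length $g$ at $v_c$ and do not have
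period $\ell$. Distinct cycles at $v_c$ have distinct labels, and at most $|A|^\ell$ words of length $g$ have period $\ell$.
By the hypothesis on entropy, we can fix $g\geq\max(\ell+r,n_0)$ so that
\begin{equation}\label{e:room}
|\cD_c|\geq2|L_g(Y)|\qquad\text{for every class }c.
\end{equation}
Choose $a_c\in\cD_c$ and pairwise distinct even integers $k_c\geq4$. The \emph{flag} of $c$ is the word
\[
u_c=a_c\,z_c^{\,k_cg/\ell}\,a_c.
\]
It labels a cycle at $v_c$. If $u_c$ occurs in $\lambda\pi$ starting at time $i-2g$, then $\pi(i-g+\ell)=v_c$ because $z_c$ is
synchronizing. Hence $\pi$ runs along $\gamma_c$ throughout $[i-r,i+r]$, and
\begin{equation}\label{e:flag}
\Phi(\pi)(i)=P_c.
\end{equation}

\step{2} For $c\preceq c'$, let $t_{c,c'}$ be the label of a path of length $g$ from $v_c$ to $v_{c'}$ (Lemma~\ref{l:connect}).
Let $n$ be a large multiple of $g$. A \emph{frame of type} $(c,c')$ is a word
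\begin{equation}\label{e:frame}
u_c\,b_1\cdots b_s\,t_{c,c'}\,u_{c'},\qquad b_1,\dots,b_s\in\cD_c,\qquad s=n/g-k_c-3.
\end{equation}
Its two flags start at distance $n$ from each other.
We claim that they are the only occurrences of flags in the frame, and that no flag occurs in a different flag.

The \emph{run} of $u_c$ is the maximal interval of period $\ell$ containing its central power of $z_c$.
Since $a_c$ does not have period $\ell$, the run contains neither the first nor the last letter of $u_c$.
It therefore remains maximal in any word containing $u_c$. Its length lies in $[k_cg,(k_c+2)g)$, so it determines $c$.
Now, an interval of period $\ell$ in~\eqref{e:frame} contains none of the displayed words $a_c$, $a_{c'}$, $b_j$.
If its length is at least $4g$, it lies in one of the two flags and shares at least $2g$ positions with the central power,
so it lies in the run of that flag. Thus the run of any flag occurring in the frame is one of these two runs.
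This determines both the flag and its position. The same argument applies inside a single flag, and the claim follows.

We deduce that two distinct occurrences of frames in a configuration start at distance at least $n$.
Indeed, if they start at the same time, the claim shows that they have the same flags, so they coincide.
If the second starts $j$ steps after the first, with $0<j<n$, then its initial flag either lies in the first frame or strictly
contains the final flag of the first frame. Both possibilities contradict the claim.

\step{3} A \emph{message of type} $(c,c')$ is a triple $(P,w,P')$ such that $P\in\rho(c)$, $P'\in\rho(c')$, and $w$ labels a
path of length $n$ from $P$ to $P'$ in $U$. There are at most $|V(U)|^2|L_g(Y)|^{n/g}$ messages of each type.
By~\eqref{e:room}, there are at least $(2|L_g(Y)|)^{n/g-k_c-3}$ frames of type $(c,c')$.
Fix $n>M$ so large that, for all $c\preceq c'$, we can assign distinct frames of type $(c,c')$ to the messages of that type,
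and fix such an assignment.

Let $x\in X$. If the frame of a message $(P,w,P')$ of type $(c,c')$ occurs in $x$ starting at time $i-2g$, we call $[i,i+n)$ a
\emph{cell} of $x$ carrying this message. By Step~2, distinct cells are disjoint.
Two cells are \emph{linked} if the second begins where the first ends, and the last entry of the first message is the first
entry of the second.

The \emph{entrance} of the cell above is $P$ if it is linked to a cell on its left, and $P_c$ otherwise.
Its \emph{exit} is $P'$ if it is linked to a cell on its right, and $P_{c'}$ otherwise.
The entrance lies in $\rho(c)$ and the exit in $\rho(c')$. Since $\rho(c)\preceq\rho(c')$, and $n\geq n_0$ is a multiple of $p$,
they are joined by a path of length $n$.

We now define $\chi(x)$. On a cell which is linked on both sides, it is the word $w$ of the message.
On any other cell, it is the lexicographically first label of a path of length $n$ from the entrance to the exit.
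Outside the cells, it agrees with $\phi(x)$. This rule has finite radius and commutes with the shift.

\step{4} Let us check that $\chi(x)\in Y$. Choose $\pi\in\Sigma_G$ labelled $x$.
On each cell, replace the restriction of $\Phi(\pi)$ by a path from the entrance to the exit with the prescribed label.
Where two linked cells meet, the exit of one is the entrance of the other.
At every other end of a cell, the new path has the same vertex as $\Phi(\pi)$, by~\eqref{e:flag}.
We obtain a bi-infinite path of $U$ labelled $\chi(x)$.

\step{5} It remains to prove that $\chi$ is surjective. Let $y\in Y$.
By compactness, $y$ labels a bi-infinite path of $\cA_\rho$ of weight at most $M$. Denote its state at time $i$ by $(R_i,c_i)$.
As $n>M$, there is a residue class $I$ modulo $n$ such that $R_i\in\rho(c_i)$ for all $i\in I$.
We also have $c_i=c_i+n\preceq c_{i+n}$. So, for $i\in I$, the triple $(R_i,y_{[i,i+n)},R_{i+n})$ is a message of type
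$(c_i,c_{i+n})$. Write its frame starting at time $i-2g$. Consecutive frames overlap in a common flag, so this defines a
configuration $x$. The first $n$ letters of a frame of type $(c,c')$ label a path from $v_c$ to $v_{c'}$, whence $x\in X$.
All cells of $x$ are linked on both sides, and therefore $\chi(x)=y$.

\section{Construction of a factor code from a covering scheme}\label{sec:squeeze}

Let $(\rho,\beta)$ be a covering scheme from $G$ to $H$. We construct a code from $\Sigma_G$ onto $\Sigma_H$.
There may now be no entropy to spare. To make room for the transitions, we shift the output of each component to the left,
by an amount which increases along the order of the components. A long stretch of the input then becomes invisible at each
transition, and we can choose it freely.

\step{1} For each component $C$ of $G$, use (S1) to choose a code $\phi_C\colon\Sigma_C\to\Sigma_{\rho(C)}$, which is surjective if
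$C$ is full. After composing it with a power of $\sigma$, we have $\phi_C(\Sigma_c)\subset\Sigma_{\rho(c)}$ for all classes $c$ of $C$.
Let $r$ be a common radius of these codes. We have
\begin{equation}\label{e:full}
\phi_C(\Sigma_c)=\Sigma_{\rho(c)}\qquad\text{for every class $c$ of a full component $C$.}
\end{equation}
Indeed, let $d$ be a class of $\rho(C)$, and take a point whose $\sigma^p$-orbit is dense in $\Sigma_d$.
It belongs to $\phi_C(\Sigma_c)$ for some class $c$, and equality holds for this class.
Applying powers of $\sigma$ gives it for the other classes of $C$.

\step{2} We choose finitely many paths of $G$ which will stand for bridges of $H$.
A \emph{core} is a finite path whose end vertices are recurrent and whose first and last edges are transient.
Given an integer $m$, a \emph{connector} is a core extended by exactly $m$ non-transient edges on each side.
We say that a connector is \emph{placed at} $a$ if its core starts at time $a$.

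Let $c\prec c'$ be a pair which is not tight. Consider the connectors which, suitably placed, start with phase $c$ and end
with phase $c'$. If some class lies strictly between $c$ and $c'$, there are infinitely many of them, since the core can stay in
the component of that class for arbitrarily long. Otherwise $c$ or $c'$ lies in an infinite component, and their number tends to
infinity with $m$.

Hence, for $m$ large, we can choose pairwise distinct connectors for the finitely many triples $(c,c',\varepsilon)$ in which
$c\prec c'$ is not tight and $\varepsilon$ is a crossing from $\rho(c)$ to $\rho(c')$, in such a way that the connector $t$ of the
triple goes from phase $c$ to phase $c'$ when placed at some time $a$. Writing $\varepsilon=(w,i)$, we put $w(t)=w$ and we let
$o(t)\in[0,p)$ be congruent to $i-a$ modulo $p$.

We also choose, for each bridge $u$ such that $\beta(u,0)$ is defined, the unique connector $t$ with core $u$.
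We define $w(t)$ and $o(t)\in[0,p)$ by $\beta(u,0)=(w(t),o(t))$. These connectors join tight pairs wherever they are placed, so they
differ from the previous ones.

Let $\cT$ be the set of all chosen connectors, and let $T\geq1$ bound their lengths. It has the following property.
\begin{enumerate}
\item[$(*)$] If $c_{j-1}$, $c_j$ and $\varepsilon_j=(w,i)$ are as in (S2), then there is $t\in\cT$ with $w(t)=w$ which goes from
phase $c_{j-1}$ to phase $c_j$ when placed at any time congruent to $i-o(t)$ modulo $p$.
\end{enumerate}

\step{3} Number the components of $G$ by positive integers $e(C)$, so that the numbers increase along paths.
Fix a multiple $s$ of $p$ with $s\geq n_0+p+2T+r$.

Let $x\in\Sigma_G$ and $y\in\Sigma_H$. We say that $x$ \emph{carries} $y$ if there are $k\geq0$, components $C_0,\dots,C_k$ of $G$,
connectors $t_1,\dots,t_k\in\cT$, and times $i_1<\dots<i_k$, which satisfy the following conditions.
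Here $e_j=e(C_j)$, $i_0=-\infty$ and $i_{k+1}=+\infty$.
\begin{enumerate}[\rm (C1)]
\item The path $x$ contains $t_j$ placed at $a_j=i_j-o(t_j)+(2e_{j-1}+1)s$. This connector leads from $C_{j-1}$ to $C_j$, and $x$ has
no transient edges outside these $k$ connectors.
\item The path $y$ contains $w(t_j)$ starting at time $i_j$, and these $k$ occurrences are disjoint.
\item At every other time $i\in[i_j,i_{j+1})$, the edge $y_i$ is the value of the local rule of $\phi_{C_j}$ on the window of $x$ of
radius $r$ centred at $i+2e_js$.
\end{enumerate}
The windows in (C3) lie in
\[
I_j=[\,i_j+2e_js-r,\ i_{j+1}+2e_js+r\,].
\]
The connector $t_j$ lies in $[a_j-T,a_j+T)$. Since $e_j\geq e_{j-1}+1$, the choice of $s$ shows that it lies between $I_{j-1}$ and
$I_j$, and that at least $n_0+T$ edges separate it from each of them. In particular, $x$ stays in $C_j$ on $I_j$, so (C3) makes sense.

We claim that there is an integer $R$ such that, whenever $x$ carries $y$, the word $x_{[-R,R]}$ determines $y_0$.
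Two transient edges of $x$ belong to the same connector if and only if their distance is less than $T$.
Thus the cores, and with them the connectors and their positions, can be read off from $x$ locally.
Each connector determines the corresponding bridge of $y$ and its position, which is at bounded distance from the connector.
So a bounded window of $x$ tells us whether time $0$ lies in one of these bridges, and in that case it gives $y_0$.
Otherwise, it tells us which component $C_j$ to use in (C3). If there are no connectors nearby, this is the component containing $x_0$.
If there are, we find it by comparing the positions of their bridges with $0$. Then (C3) gives $y_0$, which proves the claim.

Let $Z$ be the closure of the shift-invariant set of all $x$ which carry some $y$. By the claim, there is a code
$\chi_0\colon Z\to\Sigma_H$ of radius $R$ such that $\chi_0(x)=y$ whenever $x$ carries $y$.
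The case $k=0$ shows that $Z$ contains every $\Sigma_C$, and that $\chi_0=\sigma^{2e(C)s}\circ\phi_C$ on $\Sigma_C$.
So the class map of $\chi_0$ is $\rho$.

\step{4} We prove that $\chi_0$ is surjective. Let $y\in\Sigma_H$ have itinerary $d_0,\varepsilon_1,\dots,\varepsilon_k,d_k$, and let
$i_1<\dots<i_k$ be the starting times of its bridges. Choose classes $c_j$ by (S2), let $C_j$ be their components, and choose
connectors $t_j$ by $(*)$. Place $t_j$ at the time $a_j$ given in (C1). As $p$ divides $s$, it goes from phase $c_{j-1}$ to phase $c_j$.

The part of $y$ which has phase $d_j$, possibly a single vertex, extends to a point of $\Sigma_{d_j}$.
By~\eqref{e:full}, this point is equal to $\sigma^{2e_js}\phi_{C_j}(x^{(j)})$ for some $x^{(j)}\in\Sigma_{c_j}$.
Let $x$ agree with $x^{(j)}$ on $I_j$ and contain the placed connectors.
Each remaining gap has length at least $n_0$ and has the same phase at both ends.
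By Lemma~\ref{l:connect}, it can be filled inside the corresponding component. The resulting path $x$ carries $y$.

\step{5} Finally, we extend $\chi_0$ to a code $\chi$ on $\Sigma_G$. For $x\in\Sigma_G$, let $J$ be the set of times within distance
$R+n_0$ of a transient edge of $x$. Its cardinality is bounded independently of $x$.
If $i\notin J$, then $x_{[i-R,i+R]}$ lies in a component and so belongs to $L(Z)$. We define $\chi(x)_i$ by the local rule of $\chi_0$.

Let $[a,b)$ be a maximal interval of $J$. If $x_{[a-R-1,b+R]}\in L(Z)$, we use the local rule of $\chi_0$ on $[a,b)$ as well.
Otherwise, let $c\preceq c'$ be the phases of $x$ at times $a-1$ and $b$. The edge $\chi(x)_{a-1}$ ends in $\rho(c)+a$, and the edge
$\chi(x)_b$ starts in $\rho(c')+b$. Since $\rho(c)\preceq\rho(c')$ and $b-a\geq n_0$, these two vertices are joined by a path of length
$b-a$. We take the lexicographically first one as $\chi(x)_{[a,b)}$.

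Two consecutive edges produced by the local rule always come from a common word of $L(Z)$, so $\chi(x)$ is a path.
The definition has finite radius, commutes with the shift, and agrees with $\chi_0$ on $Z$.
By Step~4, $\chi$ maps $\Sigma_G$ onto $\Sigma_H$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Sofic shifts}

\begin{proof}[Proof of Theorem~\ref{t:sofic}]
Let $r_0$ be given by Proposition~\ref{p:radius}. Propositions~\ref{p:lift} and~\ref{p:limited} show that (a) implies (b).
Lifted codes with the same class map have the same defect automaton, so (b) implies (c) by Proposition~\ref{p:radius}.
The construction of Section~\ref{sec:fill} shows that (c) implies (a).

To decide (c), list all pairs of local rules of radius $r_0$. Such a pair defines a lifted code if and only if the second rule sends
paths of $G$ to paths of $U$, and the label of its output is the output of the first rule.
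This can be checked on paths of length $2r_0+2$. The class map is found by applying the second rule to one periodic path in each
$\Sigma_c$. It remains to test each of the resulting defect automata by Theorem~\ref{t:hashiguchi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:irreducible}]
Theorem~\ref{t:sofic} applies to the Fischer cover $G$ of $X$, which gives decidability.
The stated condition is necessary because $Y$ has an intrinsically synchronizing word.

Conversely, suppose that an intrinsically synchronizing word $m$ appears in $\phi(X)$. Extending it, we may assume that $m$ is non-empty.
Let $(\phi,\Phi)$ be a lifted code, with class map $\rho$. Since $G$ is irreducible, $\Phi(\Sigma_G)\subset\Sigma_D$ for some component $D$
of $U$. So $m$ labels a path from $P$ to $P'$ for some vertices $P,P'$ of $D$.
Let $w$ be a word with $mwm\in L(Y)$. If $q\in Q$ and $q\cdot m$ is defined, then $q\cdot mwm$ is defined, and both are equal to
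$q_0\cdot m$. Hence $mwm$ also labels a path from $P$ to $P'$, and this path lies in $D$.
As $Y$ is irreducible, it follows that every word of $L(Y)$ labels a path in $D$.
The initial vertex of such a path lies in $\rho(c)$ for some class $c$ of $G$.
Pairing its successive vertices with $c,c+1,c+2,\dots$ gives a path of weight $0$ in $\cA_\rho$.
Thus $\cA_\rho$ is limited, and $Y$ is a factor of $X$.
\end{proof}

\subsection{Subshifts of finite type}

\begin{proof}[Proof of Theorem~\ref{t:sft}]
Section~\ref{sec:squeeze} shows that (b) implies (a). Conversely, let $\phi\colon\Sigma_G\to\Sigma_H$ be a surjective code of radius $r$,
and let $\rho$ be its class map. A tight bridge $u$ starting at time $i$ extends to a unique bi-infinite path $x^*$ with no other bridge.
If $\phi(x^*)$ has exactly one bridge $w$, starting at time $j$, put $\beta(u,i)=(w,j)$. Otherwise leave $\beta(u,i)$ undefined.
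By Lemma~\ref{l:class-map}, $(\rho,\beta)$ is a scheme and satisfies (S1).

To verify (S2), let $d_0,\varepsilon_1,\dots,\varepsilon_k,d_k$ be an itinerary of $H$, and let $D_j$ be the component of $d_j$.
If $C$ is a component of $G$ with $\phi(\Sigma_C)\neq\Sigma_{D_j}$, then some finite path of $D_j$ does not appear in $\phi(\Sigma_C)$.
Since $D_j$ is irreducible, it has a non-empty path $u_j$ containing one such path for each of these components $C$.
Thus $u_j$ appears in $\phi(\Sigma_C)$ only if $\phi(\Sigma_C)=\Sigma_{D_j}$.

By Lemma~\ref{l:connect}, there is $y\in\Sigma_H$ with the given itinerary which contains, for each $j$, more than $|E(G)|$ occurrences of
$u_j$ with pairwise disjoint $r$-neighbourhoods. Let $x$ be a preimage of $y$.
It has at most $|E(G)|$ transient edges, so for each $j$ it has none in the $r$-neighbourhood of one of these occurrences.
Let $i_j$ be the starting time of that occurrence, and let $c_j$ be the phase of $x$ at time $i_j$.
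Then $\rho(c_j)=d_j$, and $c_j$ is full by the choice of $u_j$. The classes $d_j$ are distinct and the times $i_j$ increase, so
$c_0\prec\dots\prec c_k$.

Suppose that $(c_{j-1},c_j)$ is tight. Every bridge strictly increases the phase, so $x$ has exactly one bridge between the times $i_{j-1}$
and $i_j$. Let $x^*$ be its extension as above. Then $x^*$ agrees with $x$ on $[i_{j-1}-r,i_j+r]$.
Hence $\phi(x^*)$ agrees with $y$ on $[i_{j-1},i_j]$, and it has no transient edge outside this interval.
Its only crossing is therefore $\varepsilon_j$. So $\varepsilon_j$ is the image under $\beta$ of a crossing from $c_{j-1}$ to $c_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sft}]
Recode $X$ and $Y$ as edge shifts. The posets of classes and the crossings can be computed, and there are finitely many schemes and
itineraries. Condition (S1) is decidable by Propositions~\ref{p:lift} and~\ref{p:radius}, each edge being labelled by itself.
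To check (S2), we only need to know, for components $C$ of $G$ and $D$ of $H$, whether $\Sigma_D$ is a factor of $\Sigma_C$.
Their entropies are logarithms of algebraic numbers and can be compared effectively.
If $h(C)<h(D)$, the answer is no. If $h(C)>h(D)$, it is given by Corollary~\ref{c:irreducible}.
If $h(C)=h(D)=0$, both components are simple cycles, and the answer is yes exactly when the length of $D$ divides that of $C$.
In the remaining case, the answer is supplied to the algorithm.
\end{proof}

\section{Examples}\label{sec:examples}

For $a,b\geq1$, let $G_a$ be the graph with two vertices, one loop at each of them, and $a$ edges from the first to the second.
Let $G_{a,b}$ be obtained from $G_a$ by adding a third vertex with one loop, and $b$ edges from the second vertex to the third.
In these graphs $p=1$, the classes are the vertices, and the crossings are the edges which are not loops.

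\begin{example}\label{ex:count}
The only pair $c\prec c'$ of $G_a$ is tight. By Theorem~\ref{t:sft}, $\Sigma_{G_b}$ is a factor of $\Sigma_{G_a}$ if and only if $a\geq b$.
On the other hand, $\Sigma_{G_{1,1}}$ factors onto $\Sigma_{G_b}$ for every $b$. Indeed, send the first vertex to the first, and the other
two vertices to the second. Condition (S2) holds because the first and third vertices of $G_{1,1}$ do not form a tight pair.
\end{example}

\begin{example}
The map $\beta$ cannot be replaced by a count of itineraries. Let $H=G_{2,2}$. Its itineraries with two crossings form a $2\times2$ array.
If $G$ is a disjoint union of graphs $G_{a,b}$, then (S2) requires this array to be covered by subarrays, one for each $G_{a,b}$, with at most
$a$ rows and $b$ columns. Thus $\Sigma_H$ is a factor of $\Sigma_G$ for $G=G_{1,2}\sqcup G_{1,2}$, but not for $G=G_{1,2}\sqcup G_{2,1}$.
Yet these two graphs have the same number of itineraries of each length.
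\end{example}

\begin{example}
In Theorem~\ref{t:sofic}, the hypothesis on the components cannot be weakened to $h(X)>h(Y)$.
Let $G$ be the disjoint union of $G_1$ and of a vertex with two loops, and let $X=\Sigma_G$ and $Y=\Sigma_{G_2}$.
Then $h(X)=\log2$ and $h(Y)=0$. As in Example~\ref{ex:count}, $Y$ is not a factor of $X$.
However, consider a graph homomorphism from $G$ to $G_2$ which embeds $G_1$. The graph $G_2$ is contained in $U$, each vertex being identified
with the singleton formed by its follower set. We obtain a lifted code, and every word of $L(Y)$ labels a path of weight $0$ in its defect automaton.
\end{example}

\section{Open questions}

Synchronization was used only to obtain~\eqref{e:flag}, which allows the new blocks to be joined to the given code without knowing the path
that presents the input.

\begin{question}
Is the factor problem decidable for arbitrary sofic shifts $X$ and $Y$, if one only assumes that $X$ has a right-resolving presentation all of
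whose components have entropy larger than $h(Y)$?
\end{question}

The radius $r_0$ is very large, and our algorithm searches through all local rules of that radius.

\begin{question}
What is the computational complexity of the factor problem for irreducible sofic shifts of unequal entropy, given by their Fischer covers?
\end{question}

\end{document}
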